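\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\providecommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Real-valued OSSS inequalities]{The OSSS inequality for real-valued functions\\ has no universal constant}
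\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Donnell, Saks, Schramm and Servedio proved that a real-valued function computed by a decision tree of depth $k$ satisfies $\Var(f)\leq k\sum_j\delta_j\Inf_j(f)$, where $\delta_j$ is the probability that the $j$-th variable is read. They asked whether $k$ can be replaced by a universal constant. We show that it cannot: the optimal factor grows at least like a power of $k$, even for bounded monotone functions on the discrete cube. We also lower the factor from $k$ to $24k^{1/3}$. The same construction disproves a strengthening of the Schramm--Steif revealment theorem that was suggested by its authors. The proofs use resampling exchangeable pairs and a comparison between the Hoeffding decomposition of a statistic and that of its square.
\end{abstract}

\maketitle

\section{Introduction, framework and main results}

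\subsection{Overview}
Let $f$ be a function of finitely many independent random variables. The Efron--Stein inequality \cite{ES81} bounds the variance of $f$ by the sum of the influences of its arguments. Suppose now that $f$ is computed by an algorithm that reads the arguments one at a time, and reads the $j$-th with probability $\delta_j$. O'Donnell, Saks, Schramm and Servedio \cite{OSSS} discovered that, when $f$ is Boolean, the $j$-th influence may be multiplied by $\delta_j$. This {\it OSSS inequality} is a basic tool in the study of sharp thresholds; see for instance \cite{DRT,LPY}, and \cite{Lee} for another proof. It also gives the Boolean-valued case of the Aaronson--Ambainis conjecture \cite{AA}, whose general case was recently proved in \cite{Tur}.

\medskip

For real-valued functions the inequality persists with influences measured in $L^1$. This paper is about influences measured in $L^2$, which are those that occur in the Efron--Stein inequality and in the Hoeffding decomposition. We address two questions.

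\begin{enumerate}
\item[(a)] In \cite{OSSS} the $L^2$ inequality is proved with an extra factor equal to the depth of the algorithm, and a small example shows that the factor $1$ is not admissible. The authors ask, among their closing questions, whether the depth can be replaced by a universal constant.

\smallskip

\item[(b)] Schramm and Steif \cite{SS} proved that, if no variable is read with probability larger than $\delta$, then the Fourier level $d$ of $f$ carries at most a fraction $d\delta$ of $\E[f^2]$. Summing over levels gives a bound of order $d^2\delta$ for the first $d$ of them. In their introduction they speculate that $O(d\delta)$ might hold for this sum too. Such a bound would double the noise sensitivity exponents that their method provides; see \cite{GS} for background.
\end{enumerate}

To our knowledge both questions have remained open. Our contributions are as follows.

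\begin{enumerate}
\item[(1)] We answer (a) in the negative. The best factor for depth $k$ lies between $k^{c}/2$ and $24k^{1/3}$, for an absolute constant $c>0$.

\smallskip

\item[(2)] We answer (b) in the negative, again with a polynomial gap, and already for Boolean functions.
\end{enumerate}

Our proofs bear some resemblance to the method by which D\"obler and Peccati \cite{DP} quantified de Jong's central limit theorem. They use the exchangeable pair obtained by resampling one coordinate, and they control it by comparing the Hoeffding decomposition of a statistic $W$ with that of $W^2$, with fourth moments accounting for the errors. For our upper bound, we let the algorithm choose the coordinate that is resampled. For the lower bound, we observe that the influences of a function $G$ depend on the Hoeffding components of $G$, whereas the ease with which an algorithm finds the region where $G$ is large depends on those of $G^2$. For suitable products $G$, squaring doubles the first-order component. Wald's sequential test \cite{Wald} turns this into a gain of a constant factor, and the gain can be iterated.

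\subsection{Main results, I: weighted variance bounds}\label{intro1}
Let $X=(X_1,\dotsc,X_n)$ be a vector of independent random variables, each with finitely many values, and let $Y$ be an independent copy of $X$. We write $X^{(j)}$ for the vector obtained from $X$ by substituting $Y_j$ for $X_j$. For a real-valued function $f$, let $f=\sum_{S\subseteq[n]}f_S$ be its Hoeffding decomposition \cite{Hoe}, where $[n]=\{1,\dotsc,n\}$. The {\it influence} of the $j$-th variable is
\[
\Inf_j(f):=\frac12\,\E\Bigl[\bigl(f(X)-f(X^{(j)})\bigr)^2\Bigr]=\sum_{S\ni j}\Var(f_S)\,.
\]
The cube $\{-1,1\}^n$ always carries the uniform measure. In that case one has $f_S(x)=\hat f(S)\prod_{j\in S}x_j$.

A {\it decision tree} $T$ is a deterministic procedure that reads coordinates of its input one after another, never reads a coordinate twice, and decides what to read next, or whether to stop, from the values already seen. It {\it computes} $f$ if these values always determine $f$ when it stops. Let $J(x)$ be the set of coordinates read on input $x$. The {\it depth} of $T$ is $\max_x\abs{J(x)}$. We put
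\[
\delta_j=\delta_j(T):=\Prob\bigl(j\in J(X)\bigr)\qquad\text{and}\qquad \D(f,T):=\sum_{j=1}^n\delta_j\Inf_j(f)\,.
\]

\begin{theorem}[See \cite{OSSS}]\label{t:osss}
Let $T$ be a decision tree of depth at most $k$ that computes $f$. Then $\Var(f)\leq k\,\D(f,T)$. If $f$ takes values in $\{-1,1\}$, then $\Var(f)\leq\D(f,T)$.
\end{theorem}

Our first statement excludes a universal constant in the real-valued case.

\begin{theorem}\label{t:lower}
There is an integer $M\geq2$ with the following property. For every $r\geq0$ and $n=M^r$, there are a non-decreasing function $f:\{-1,1\}^n\to[-5,5]$ and a decision tree $T$ computing it, such that
\[
\E[f]=0\,,\qquad \Var(f)=1\qquad\text{and}\qquad \D(f,T)\leq 2^{-r}=n^{-c}\,,
\]
where $c:=1/\log_2M$.
\end{theorem}

In the opposite direction, the factor $k$ can be reduced considerably.

\begin{theorem}\label{t:upper}
Let $T$ be a decision tree of depth at most $k$ that computes a real-valued function $f$. Then
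\begin{align}
\Var(f)&\leq\sum_{j=1}^n\sqrt{\delta_j}\,\Inf_j(f)\,,\label{e:sqrt}\\
\Var(f)&\leq 24\,k^{1/3}\,\D(f,T)\,.\label{e:third}
\end{align}
\end{theorem}

Let $R(k)$ be the smallest number such that $\Var(f)\leq R(k)\,\D(f,T)$ whenever $f$ is computed by a tree $T$ of depth at most $k$. Apply Theorem \ref{t:lower} with $M^r\leq k<M^{r+1}$, and note that $\sum_j\delta_j\leq k$ for a tree of depth at most $k$. This gives the following.

\begin{cor}
For every $k\geq1$,
\[
\tfrac12\,k^{c}\leq R(k)\leq 24\,k^{1/3}\,.
\]
Moreover, every real-valued function computed by a tree of depth at most $k$ has a variable with influence at least $\Var(f)/(24k^{4/3})$.
\end{cor}

\begin{remark}
\begin{enumerate}[(a)]
\item The exponent $c$ delivered by our proof is very small. We have not determined the exact rate of growth of $R(k)$.
\item Theorem \ref{t:osss} gives only $\Var(f)/k^2$ in the second assertion of the corollary.
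\item The proof of Theorem \ref{t:upper} uses the interpolation between two independent inputs introduced in \cite{OSSS}. Inequality \eqref{e:sqrt} follows from it so quickly that it may well have been noticed before. We need the argument behind it for \eqref{e:third}.
\item If $T$ reads the variables in increasing order on every input, then $\Var(f)\leq\D(f,T)$. Indeed, let $\Delta_j:=f-\E[f\,|\,X_i,\ i\neq j]$. Then $\Var(f)=\sum_j\E\bigl[\E[\Delta_j\,|\,X_j,\dotsc,X_n]^2\bigr]$. Also, $\Delta_j$ vanishes outside the event $\{j\in J(X)\}$, which depends only on $X_1,\dotsc,X_{j-1}$, so the conditional Cauchy--Schwarz inequality gives the claim. The trees in Theorem \ref{t:lower} must therefore return to variables that they first skipped.
\end{enumerate}
\end{remark}

\subsection{Main results, II: revealment and the low-order spectrum}\label{intro2}
A {\it randomized algorithm} for $f:\{-1,1\}^n\to\R$ is a random decision tree, independent of the input, that computes $f$ with probability one. Its {\it revealment} is $\delta:=\max_j\Prob(j\in J)$, where the probability refers both to the input and to the tree.

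\begin{theorem}[See \cite{SS}]\label{t:ss}
If $f$ has a randomized algorithm with revealment $\delta$, then $\sum_{\abs{S}=d}\hat f(S)^2\leq d\,\delta\,\E[f^2]$ for every $d\geq1$.
\end{theorem}

The strengthening suggested in \cite{SS} is the existence of an absolute constant $C$ such that
\begin{equation}\label{e:ssconj}
\sum_{1\leq\abs{S}\leq d}\hat f(S)^2\leq C\,d\,\delta\,\E[f^2]\,.
\end{equation}

\begin{theorem}\label{t:spec}
There is an absolute constant $c'>0$ such that, for infinitely many $d$, one can find a function $b$ on a discrete cube, with values in $\{-1,1\}$, that has a randomized algorithm with revealment $\delta\leq d^{-1-c'}$ and satisfies
\[
\sum_{1\leq\abs{S}\leq d}\hat b(S)^2\geq\frac1{100}\,.
\]
In particular, \eqref{e:ssconj} is false.
\end{theorem}

If every bit is resampled independently with probability $1/d$, where $d\geq 2$, then the covariance between the old and the new value of $b$ is at least $(1-1/d)^d/100\geq1/400$. Thus revealment $\delta$ does not force decorrelation at noise level $\delta^{1/(1+c')}$.

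Section \ref{s:upper} proves Theorem \ref{t:upper}. Section \ref{s:lower} proves Theorems \ref{t:lower} and \ref{t:spec}, up to two lemmas that are established in Section \ref{s:tech}.

\section{Proof of the upper bound}\label{s:upper}

\subsection{Exchangeable pairs along a decision tree}
The next lemma combines the interpolation of \cite{OSSS} with the antisymmetrization that underlies Stein's method of exchangeable pairs \cite{St}.

\begin{lemma}\label{l:pair}
Let $T$ compute $f$. Let $\psi:\R^2\to\R$ be continuous and $1$-Lipschitz in its first argument, and put $\Psi(a,b):=\int_0^b\psi(a,s)\,ds$. Then there are numbers $D_1,\dotsc,D_n$ such that
\begin{equation}\label{e:tele}
\E\bigl[\Psi(f(X),f(X))\bigr]-\E\bigl[\Psi(f(X),f(Y))\bigr]=\sum_{j=1}^nD_j
\end{equation}
and
\begin{equation}\label{e:D1}
\abs{D_j}\leq\sqrt{\delta_j}\,\Inf_j(f)\,.
\end{equation}
If in addition $\abs{\psi(a,s)}\leq\abs{s}$ for all $a$ and $s$, then also
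\begin{equation}\label{e:D2}
\abs{D_j}\leq\delta_j\Bigl(2\Inf_j(f)\,\E\bigl[f(X)^2\,1_{\{j\in J(X)\}}\bigr]\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For a node $v$ of $T$, let $P_v$ be the set of coordinates read before $v$ is reached. Let $E_v$ be the event that $T$ reaches $v$ on input $X$; it depends only on $(X_i)_{i\in P_v}$. Let $U_v$ be the vector that agrees with $Y$ on $P_v$ and with $X$ elsewhere. Then $U_v$ has the law of $X$ and is independent of $E_v$.

At the root, $U_v=X$. If $v$ is a leaf, then $f(X)$ is constant on $E_v$. Hence, for the random leaf $v^*$ reached by $X$, the pair $(f(X),f(U_{v^*}))$ has the law of $(f(X),f(Y))$.

For an internal node $v$ that reads coordinate $j$, let $U_v'$ be obtained from $U_v$ by substituting $Y_j$ for $X_j$, and write
\[
a=f(X)\,,\quad a'=f(X^{(j)})\,,\quad b_v=f(U_v)\,,\quad b_v'=f(U_v')\,.
\]
Telescoping along the path followed by $X$ gives \eqref{e:tele} with
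\[
D_j:=\sum_{v\text{ reads }j}\E\Bigl[1_{E_v}\bigl(\Psi(a,b_v)-\Psi(a,b_v')\bigr)\Bigr]\,.
\]
The events $E_v$ in this sum are disjoint, and their probabilities add up to $\delta_j$. Each pair $(b_v,b_v')$ is independent of $E_v$ and has the law of $(a,a')$.

Swapping $X_j$ and $Y_j$ preserves the joint law of $(X,Y)$ and the event $E_v$. It exchanges $a$ with $a'$, and $b_v$ with $b_v'$. Therefore
\[
D_j=\frac12\sum_{v\text{ reads }j}\E\biggl[1_{E_v}\int_{b_v'}^{b_v}\bigl(\psi(a,s)-\psi(a',s)\bigr)\,ds\biggr]\,.
\]
The integral is at most $\abs{a-a'}\,\abs{b_v-b_v'}$ in absolute value. By the Cauchy--Schwarz inequality,
\[
\abs{D_j}\leq\frac12\bigl(2\Inf_j(f)\bigr)^{1/2}\bigl(2\delta_j\Inf_j(f)\bigr)^{1/2},
\]
which is \eqref{e:D1}.

Under the additional assumption, $\abs{\Psi(a,b)-\Psi(a,b')}\leq\frac12\abs{b-b'}(\abs{b}+\abs{b'})$. Since $(a,a')$ is exchangeable, the definition of $D_j$ then gives $\abs{D_j}\leq\delta_j\,\E\bigl[\abs{a}\,\abs{a-a'}\bigr]$. We have $a=a'$ unless $j\in J(X)$, so \eqref{e:D2} follows from the Cauchy--Schwarz inequality.
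\end{proof}

\subsection{Proof of Theorem \ref{t:upper}}
The choice $\psi(a,s)=a$ turns the left-hand side of \eqref{e:tele} into $\Var(f)$. This proves \eqref{e:sqrt}.

For \eqref{e:third}, subtract a median from $f$, so that $\Prob(f>0)\leq1/2$ and $\Prob(f<0)\leq1/2$. Put $\mu:=\E[f^2]\geq\Var(f)$ and $\D:=\D(f,T)$. We apply Lemma \ref{l:pair} with
\[
\psi(a,s):=\sgn(a)\min\{\abs{a},\abs{s}\}\,.
\]
Then $\Psi(a,a)=a^2/2$ and $\Psi(a,b)\leq\frac12b^2\,1_{\{ab>0\}}$. Consequently, the left-hand side of \eqref{e:tele} is at least $\mu/2-\mu/4=\mu/4$.

Let $\alpha>0$. We use \eqref{e:D1} when $\delta_j>\alpha$ and \eqref{e:D2} otherwise. Since $\abs{J(X)}\leq k$, the Cauchy--Schwarz inequality yields
\[
\frac\mu4\leq\frac{\D}{\sqrt\alpha}+\bigl(2\D\cdot\alpha k\mu\bigr)^{1/2}\leq\frac{\D}{\sqrt\alpha}+4\alpha k\,\D+\frac\mu8\,.
\]
Taking $\alpha=k^{-2/3}/4$ gives $\mu\leq24k^{1/3}\D$.\qed

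\section{Proof of the lower bounds}\label{s:lower}

\subsection{Functions of real inputs}
We shall build a function of real variables that improves any example substituted into it. Call a probability measure {\it standard} if it is supported on a finite set $\X\subset[-5,5]$ and has mean $0$ and variance $1$. Given such a measure, $\X^n$ carries the product measure. The {\it slope} of $F:\X^n\to\R$ in the $j$-th direction is
\[
\ell_jF(x):=\max_{\substack{a,b\in\X\\ a\neq b}}\frac{\abs{F(x^{j\to a})-F(x^{j\to b})}}{\abs{a-b}}\,,
\]
where $x^{j\to a}$ is $x$ with its $j$-th coordinate set to $a$. The slope does not depend on $x_j$. Composition with an $L$-Lipschitz function multiplies it by at most $L$, and
\begin{equation}\label{e:leib}
\ell_j(FG)\leq\Bigl(\max_{x_j}\abs{F}\Bigr)\ell_jG+\Bigl(\max_{x_j}\abs{G}\Bigr)\ell_jF\,.
\end{equation}

\begin{prop}\label{p:key}
For every $\epsilon>0$ there are numbers $n_*$ and $B_*$, depending only on $\epsilon$, with the following property. For every standard measure, there are a non-decreasing function $F:\X^{n_*}\to[0,B_*]$ and a decision tree $T_F$ computing it, such that
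\[
\Var(F)\geq\frac12\qquad\text{and}\qquad\sum_{j=1}^{n_*}\delta_j(T_F)\,\E\bigl[(\ell_jF)^2\bigr]\leq\epsilon\,.
\]
\end{prop}

\subsection{Products and their squares}\label{ss:prod}
Fix a standard measure and a large integer $m$, and put
\[
B:=2e^{3m^2},\qquad t:=2^{-20m^2}.
\]
Note that $tB^3\to0$ as $m\to\infty$. The expression ``for $m$ large'' refers to an absolute threshold. All $O(\cdot)$ and $o(1)$ terms are uniform in the standard measure and in the functions involved.

A triple $(h,y,T)$ on $\X^n$ is called {\it admissible} if:
\begin{itemize}
\item $h,y:\X^n\to[-B,B]$ are non-decreasing, with mean $0$ and variance $1$;
\item $\ell_jh\leq1$ and $\ell_jy\leq1$ everywhere, for every $j$;
\item $T$ is a decision tree that computes $y$;
\item the correlation $\rho:=\E[hy]$ is at least $1/2$.
\end{itemize}
Thus $y$ is an estimate of $h$ that may be cheaper to compute. We also attach to the triple the numbers
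\[
q:=\E\bigl[\abs{J}\bigr]=\sum_j\delta_j(T)\qquad\text{and}\qquad\gamma:=\max_j\E\bigl[(\ell_jh)^2\bigr]\,.
\]
Our first goal is to make $q\gamma/\rho^2$ small.

Let $(h,y,T)$ be admissible, let $\lambda\geq1$ be an integer, and let $u\geq1/2$. Put $N:=\lambda/t^2$. We view $\X^{nN}$ as $N$ independent blocks of $n$ coordinates, and write $h_i$, $y_i$ for the values of $h$, $y$ on the $i$-th block. Define
\[
G:=\prod_{i=1}^N\frac{1+th_i}{\sqrt{1+t^2}}\,.
\]
For $m$ large, $G$ is positive and non-decreasing. Viewed as a function of the blocks, it has the Hoeffding decomposition
\[
G=(1+t^2)^{-N/2}\sum_{S\subseteq[N]}\ \prod_{i\in S}th_i\,,
\]
whose terms of order $d$ form a degenerate $U$-statistic. The Hoeffding decomposition of its square is
\begin{equation}\label{e:square}
G^2=\prod_{i=1}^N\frac{(1+th_i)^2}{1+t^2}=\sum_{S\subseteq[N]}\ \prod_{i\in S}\frac{2th_i+t^2(h_i^2-1)}{1+t^2}\,.
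\end{equation}
In particular, $\Q:=G^2\cdot\Prob$ is a probability measure under which the blocks are still independent and identically distributed. Under $\Q$, each $y_i$ has mean close to $2t\rho$. We test for this drift by means of the random walk
\[
Z_l:=\sum_{i=1}^l\bigl(2t\rho\,y_i-1.9\,t^2\rho^2\bigr)\,,\qquad Z_*:=\min_{0\leq l\leq N}Z_l\,.
\]
Let $\chi:=\phi(Z_*)$, where $\phi$ equals $0$ on $(-\infty,-1.1u]$, equals $1$ on $[-u,\infty)$, and is affine in between. The function $\chi$ is non-decreasing, and
\begin{equation}\label{e:chislope}
\ell_j\chi\leq20t/u\,.
\end{equation}

Finally, let $T^+$ be the following tree. It runs $T$ on the blocks $1,2,\dotsc$ in turn, and stops as soon as $Z_l\leq-1.1u$. If this does not happen for any $l\leq N$, it reads all coordinates that are still unread. When $T^+$ stops early we have $\chi=0$. Hence
\begin{equation}\label{e:computes}
T^+\text{ computes }\chi\Phi\text{ for every function }\Phi:\X^{nN}\to\R\,.
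\end{equation}
Let $q^+$ be the expected number of coordinates that $T^+$ reads.

\begin{lemma}\label{l:screen}
For $m$ large, and for all $\lambda$ and $u$ as above:
\begin{enumerate}[{\normalfont(i)}]
\item $\E[G]\leq e^{-\lambda/4}$, $\E[G^2]=1$, $\E[G^4]\leq e^{5\lambda}$, and $\E[(\ell_jG)^2]\leq t^2\gamma$ for every $j$;
\item $\Q(Z_*\leq-v)\leq e^{-v}$ for every $v\in\R$;
\item $\displaystyle q^+\leq\frac{1.1u+0.001}{1.9\,t^2\rho^2}\;q+nN\exp\Bigl(0.55u-\frac\lambda{10}\Bigr)$.
\end{enumerate}
\end{lemma}

Parts (i) and (iii) show that the product $q\gamma$ becomes roughly $(u/2)\,q\gamma/\rho^2$. The $2$ in the denominator comes from the coefficient $2t$ in \eqref{e:square}. By (ii), the squared correlation between $G$ and $\chi G$ is roughly at least $1-e^{-u}$, which exceeds $u/2$ when $u$ is small. The next lemma records the resulting gain for $u=1/2$.

\begin{lemma}\label{l:amp}
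For $m$ large, every admissible triple on $\X^n$ gives rise to an admissible triple on $\X^{nN}$, with $N=m^2/t^2$, whose parameters $\rho^+,\gamma^+,q^+$ satisfy
\[
(\rho^+)^2\geq0.39\,,\qquad\gamma^+\leq1.01\,t^2\gamma\,,\qquad q^+\leq\frac{0.29\,q}{t^2\rho^2}+nNe^{1-m^2/10}\,.
\]
\end{lemma}

Both lemmas are proved in Section \ref{s:tech}.

\subsection{Proof of Proposition \ref{p:key}}
We start from the admissible triple on $\X^1$ in which $h(x)=y(x)=x$ and the tree reads the only coordinate. It has $\rho=q=\gamma=1$. Applying Lemma \ref{l:amp} repeatedly, we obtain for $0\leq r\leq m$ an admissible triple on $n_r:=(m^2/t^2)^r$ coordinates. Its parameters $\rho_r,q_r,\gamma_r$ satisfy
\[
\gamma_r\leq\Gamma_r:=(1.01\,t^2)^r\,.
\]
Put $\kappa_r:=q_r\Gamma_r/\rho_r^2$, so that $\kappa_0=1$. Since $n_r\Gamma_r=(1.01m^2)^r$, Lemma \ref{l:amp} gives, for $r<m$ and $m$ large,
\[
\kappa_{r+1}\leq\frac{0.29\cdot1.01}{0.39}\,\kappa_r+\frac{(1.01m^2)^{m}\,e^{1-m^2/10}}{0.39}\leq0.76\,\kappa_r+e^{-m^2/20}\,.
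\]
For $m$ large we also have $e^{-m^2/20}\leq0.04\,(4/5)^m$. By induction,
\begin{equation}\label{e:kappa}
\kappa_m\leq(4/5)^m\,.
\end{equation}

So far, the tree computes only an estimate of the function whose slopes are small. To obtain a single function with both properties, we perform the construction of Subsection \ref{ss:prod} once more, on the triple with index $m$, and now with
\[
u:=m^4,\qquad\lambda:=m^5,\qquad N:=m^5/t^2\,.
\]
Define $F:=\chi G$ and $T_F:=T^+$. By \eqref{e:computes}, $T_F$ computes $F$. The function $F$ is non-decreasing, has $n_*:=n_mN$ arguments, and takes values between $0$ and $B_*:=(1+tB)^N$. Both numbers depend only on $m$. By Lemma \ref{l:screen} (i) and (ii),
\[
\Var(F)\geq\Q(\chi=1)-\E[G]^2\geq1-e^{-u}-e^{-\lambda/2}\geq\frac12\,.
\]

We turn to the slopes. Changing one coordinate multiplies $G$ by at most $(1+tB)/(1-tB)\leq2$, and it changes $Z_*$ by at most $4tB\leq1$. In particular, $\ell_j\chi$ vanishes at every point where $Z_*>1-u$. Thus \eqref{e:leib} and \eqref{e:chislope} give
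\[
\ell_jF\leq\ell_jG+\frac{40t}{u}\,G\,1_{\{Z_*\leq1-u\}}\,.
\]
Using Lemma \ref{l:screen} (i) and (ii) again, we obtain
\[
\E\bigl[(\ell_jF)^2\bigr]\leq2t^2\Gamma_m+\frac{3200\,t^2}{u^2}\,e^{1-u}\leq3t^2\Gamma_m
\]
for $m$ large, because $\Gamma_m\geq2^{-40m^3}$ and $u=m^4$. Since $\sum_j\delta_j(T_F)=q^+$, Lemma \ref{l:screen} (iii) and \eqref{e:kappa} imply that
\begin{align*}
\sum_j\delta_j(T_F)\,\E\bigl[(\ell_jF)^2\bigr]&\leq3t^2\Gamma_m\,q^+\\
&\leq2m^4\Bigl(\frac45\Bigr)^m+3m^5(1.01m^2)^m\exp\Bigl(0.55m^4-\frac{m^5}{10}\Bigr)\,.
\end{align*}
The right-hand side tends to zero as $m\to\infty$. It remains to choose $m$ large in terms of $\epsilon$.\qed

\subsection{Proof of Theorem \ref{t:lower}}
Take $n_*$ and $B_*$ from Proposition \ref{p:key} with $\epsilon=1/6$, and put
\[
N_*:=\lceil4B_*^2\rceil\,,\qquad M:=n_*N_*\,.
\]
For $r=0$ we take $f(x)=x_1$. Suppose that $f:\{-1,1\}^n\to[-5,5]$ is non-decreasing, has mean $0$ and variance $1$, and is computed by $T$. We construct a function with the same properties on $Mn$ bits, together with a tree, for which $\D$ is at most $\D(f,T)/2$.

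The law of $f$ is a standard measure. Let $F$ and $T_F$ be given by Proposition \ref{p:key} for this measure. On $n_*$ disjoint blocks $x^1,\dotsc,x^{n_*}$ of $n$ bits, define
\[
\tilde f(x^1,\dotsc,x^{n_*}):=F\bigl(f(x^1),\dotsc,f(x^{n_*})\bigr)\,.
\]
This function is computed by the tree $\tilde T$ that simulates $T_F$ and answers a request for the $j$-th argument by running $T$ on $x^j$. Whether $T_F$ makes this request depends only on the other blocks, and so does $\ell_jF$. Hence the $i$-th bit of the $j$-th block is read with probability $\delta_j(T_F)\,\delta_i(T)$, and its influence on $\tilde f$ is at most $\E[(\ell_jF)^2]\Inf_i(f)$. Summing over $i$ and $j$ gives
\[
\D(\tilde f,\tilde T)\leq\tfrac16\,\D(f,T)\,.
\]
Let $g$ be $\tilde f$, centered and scaled to have variance $1$. Since $\Var(\tilde f)\geq1/2$, we have $\abs{g}\leq2B_*$ and $\D(g,\tilde T)\leq\frac13\D(f,T)$.

It remains to restore the bound $5$. Let $W:=N_*^{-1/2}(g_1+\dotsb+g_{N_*})$, where the $g_l$ are copies of $g$ on disjoint sets of bits. Let $T'$ run $\tilde T$ on each of these sets. Then $T'$ computes $W$, and
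\[
\D(W,T')=\D(g,\tilde T)\,,\qquad\E[W^2]=1\,,\qquad\E[W^4]\leq3+\frac{4B_*^2}{N_*}\leq4\,.
\]
Let $V:=\max\{-4,\min\{W,4\}\}$. Then $\abs{W-V}\leq W^2/16$, so $\E[(W-V)^2]^{1/2}\leq1/8$. It follows that $\abs{\E[V]}\leq1/8$ and $\Var(V)^{1/2}\geq7/8$. The function
\[
f':=\frac{V-\E[V]}{\Var(V)^{1/2}}
\]
is non-decreasing, has mean $0$ and variance $1$, and satisfies $\abs{f'}\leq33/7<5$. It is computed by $T'$, and it is an $(8/7)$-Lipschitz function of $W$. Therefore
\[
\D(f',T')\leq\frac{64}{49}\cdot\frac13\,\D(f,T)\leq\frac12\,\D(f,T)\,.
\]
The theorem follows by induction on $r$.\qed

\subsection{Proof of Theorem \ref{t:spec}}
The tree of Theorem \ref{t:lower} reads some variables much more often than others. We correct this by substituting the functions of Benjamini, Schramm and Wilson.

\begin{theorem}[See \cite{BSW}]\label{t:bsw}
There is an absolute constant $C_1$ such that, for every $\nu\geq2$, some function $\beta:\{-1,1\}^\nu\to\{-1,1\}$ with $\E[\beta]=0$ has a randomized algorithm, which never errs, with revealment at most $C_1\sqrt{\log\nu/\nu}$.
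\end{theorem}

For a $\{-1,1\}$-valued function, the influence of a bit is at most the probability that it is read. Take $\nu$ to be a large constant multiple of $s^2\log(2s)$. We obtain, for every real $s\geq1$, a function $\beta_s$ with values in $\{-1,1\}$ and mean zero such that
\begin{equation}\label{e:beta}
\beta_s\text{ has revealment at most }1/s\qquad\text{and}\qquad\sum_i\Inf_i(\beta_s)\leq C_2\,s\log(2s)\,.
\end{equation}
Here $C_2$ is an absolute constant.

Let $f$ and $T$ be as in Theorem \ref{t:lower}, with $n=M^r$ large, and note that $c\leq1$. Put $s_j:=\max\{1,n^2\delta_j(T)\}\leq n^2$. Let $g$ be obtained from $f$ by substituting, for each $x_j$, a copy of $\beta_{s_j}$ on its own block of bits. Then $g$ has the same law as $f$. To compute it, run $T$ and answer a request for $x_j$ by the algorithm for $\beta_{s_j}$. A bit in the $j$-th block is read with probability at most $\delta_j(T)/s_j\leq n^{-2}$.

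Since $f$ is affine in $x_j$, the $i$-th bit of the $j$-th block has influence $\Inf_j(f)\Inf_i(\beta_{s_j})$ on $g$. Using \eqref{e:beta} and $\Inf_j(f)\leq1$, we get
\begin{align*}
\sum_S\abs{S}\,\hat g(S)^2&\leq C_2\log(2n^2)\sum_{j=1}^n\bigl(1+n^2\delta_j(T)\bigr)\Inf_j(f)\\
&\leq C_2\log(2n^2)\bigl(n+n^{2-c}\bigr)\,.
\end{align*}
Let $d:=\lceil n^{2-c/2}\rceil$. For $n$ large, the last expression is at most $d/2$, and $n^{-2}\leq d^{-1-c/5}$. As $g$ has mean $0$ and variance $1$, Markov's inequality gives
\begin{equation}\label{e:half}
\sum_{1\leq\abs{S}\leq d}\hat g(S)^2\geq\frac12\,.
\end{equation}

Finally, we round $g$. Six further copies of $\beta_{n^2}$, on new bits, determine a random variable $U$ that is uniform on $\{-1+(2i-1)/64:1\leq i\leq64\}$. Put $b:=1$ if $U<g/5$, and $b:=-1$ otherwise. Then $b$ has a randomized algorithm with revealment at most $n^{-2}$.

Let $\bar b$ be the average of $b$ over the new bits. Then $\abs{\bar b-g/5}\leq1/64$ everywhere, and the Fourier coefficients of $\bar b$ are among those of $b$. By \eqref{e:half},
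\[
\Bigl(\sum_{1\leq\abs{S}\leq d}\hat b(S)^2\Bigr)^{1/2}\geq\frac1{5\sqrt2}-\frac1{64}>\frac1{10}\,.
\]
This proves the theorem with $c'=c/5$.\qed

\section{Proofs of the technical lemmas}\label{s:tech}

\begin{proof}[Proof of Lemma \ref{l:screen}]
(i) By independence, $\E[G^2]=1$ and $\E[G]=(1+t^2)^{-N/2}\leq e^{-\lambda/4}$. Since $\abs{\E[h^3]}\leq B$ and $\E[h^4]\leq B^2$, for $m$ large we have
\[
\E\bigl[(1+th)^4\bigr]\leq1+6t^2+4t^3B+t^4B^2\leq1+7t^2\leq(1+t^2)^2(1+5t^2)\,.
\]
Hence $\E[G^4]\leq(1+5t^2)^N\leq e^{5\lambda}$. If the coordinate $j$ belongs to the $i$-th block, then
\[
\ell_jG=\frac{t\,\ell_jh_i}{\sqrt{1+t^2}}\prod_{i'\neq i}\frac{1+th_{i'}}{\sqrt{1+t^2}}\,.
\]
The factors are independent, so $\E[(\ell_jG)^2]\leq t^2\gamma$.

\smallskip

(ii) Taylor's formula gives $e^{-2t\rho y}=1-2t\rho y+2t^2\rho^2y^2+O(t^3B^3)$. Using $\E[h]=\E[y]=0$, $\E[h^2]=\E[y^2]=1$ and $\E[hy]=\rho$, we find
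\[
\E\bigl[(1+th)^2e^{-2t\rho y}\bigr]=1+t^2-4t^2\rho^2+2t^2\rho^2+O(t^3B^3)\,.
\]
Recall that $\rho\geq1/2$ and $tB^3=o(1)$. By \eqref{e:square},
\[
\E_\Q\bigl[e^{-2t\rho y_i}\bigr]=1-\bigl(2+o(1)\bigr)t^2\rho^2\leq e^{-1.9t^2\rho^2}
\]
for $m$ large. Thus $(e^{-Z_l})_{0\leq l\leq N}$ is a non-negative $\Q$-supermartingale that starts at $1$. The claim is the maximal inequality for such processes.

\smallskip

(iii) Let $\tau$ be the first $l\leq N$ with $Z_l\leq-1.1u$, and put $\tau:=N$ if there is none. The event $\{\tau\geq i\}$ is independent of the $i$-th block. Therefore the runs of $T$ read $q\,\E[\tau]$ coordinates on average, and Wald's identity gives
\[
\E[Z_\tau]=-1.9\,t^2\rho^2\,\E[\tau]\,.
\]
For $m$ large, each step of the walk is at most $3tB\leq0.001$ in absolute value. Hence $Z_\tau\geq-1.1u-0.001$, and this accounts for the first term in (iii).

The remaining coordinates, of which there are at most $nN$, are read only if $Z_N>-1.1u$. For $m$ large,
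\[
\E\bigl[e^{t\rho y}\bigr]=1+\tfrac12t^2\rho^2+O(t^3B^3)\leq e^{0.55t^2\rho^2}\,.
\]
It follows that
\[
\Prob(Z_N>-1.1u)\leq e^{0.55u}\,\E\bigl[e^{Z_N/2}\bigr]\leq\exp\bigl(0.55u-0.4\lambda\rho^2\bigr)\leq\exp\Bigl(0.55u-\frac\lambda{10}\Bigr)\,.
\]
This accounts for the second term.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:amp}]
We use the construction of Subsection \ref{ss:prod} with $\lambda=m^2$ and $u=1/2$. Put $A:=B/2=e^{3\lambda}$ and $H:=\min\{G,A\}$, and define
\[
h^+:=\frac{H-\E[H]}{\Var(H)^{1/2}}\,,\qquad y^+:=\frac{\chi H-\E[\chi H]}{\Var(\chi H)^{1/2}}\,.
\]
Both functions are non-decreasing, and $T^+$ computes $y^+$ by \eqref{e:computes}. The bound on $q^+$ follows from Lemma \ref{l:screen} (iii), since $0.551/1.9=0.29$.

\smallskip

{\it Correlation.} The fourth moment bound in Lemma \ref{l:screen} (i) gives
\[
\E\bigl[(G-H)^2\bigr]\leq A^{-2}\,\E[G^4]\leq e^{-\lambda}\,.
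\]
Also, $0\leq\E[\chi H]\leq\E[H]\leq e^{-\lambda/4}$. Therefore
\begin{gather*}
\Var(H)=1+o(1)\,,\qquad\Cov(H,\chi H)=\E_\Q[\chi]+o(1)\,,\\
\Var(\chi H)=\E_\Q[\chi^2]+o(1)\,.
\end{gather*}
By Lemma \ref{l:screen} (ii),
\[
\E_\Q[\chi]\geq\E_\Q[\chi^2]\geq\Q(\chi=1)\geq1-e^{-1/2}>0.393\,.
\]
For $m$ large, both standard deviations are therefore at least $0.62$. Moreover, $\rho^+$ is positive and $(\rho^+)^2\geq\E_\Q[\chi]-o(1)\geq0.39$. In particular, $\rho^+\geq1/2$.

\smallskip

{\it Size.} Since $H$ and $\chi H$ take values in $[0,A]$, we have $\abs{h^+},\abs{y^+}\leq A/0.62\leq B$.

\smallskip

{\it Slopes.} Since $\ell_jH\leq\ell_jG$, Lemma \ref{l:screen} (i) yields
\[
\gamma^+\leq\frac{t^2\gamma}{\Var(H)}\leq1.01\,t^2\gamma
\]
for $m$ large. For the pointwise bounds, fix all blocks except the $i$-th. Then $H=\min\{a(1+th_i),A\}$ for some $a>0$. If $a(1-tB)\geq A$, this is constant. Otherwise $a\leq2A$, and $H$ is a $2tA$-Lipschitz function of $h_i$. Since the slopes of $h$ are at most $1$, in both cases $\ell_jH\leq2tA$. By \eqref{e:leib} and \eqref{e:chislope}, $\ell_j(\chi H)\leq42tA$. Thus the slopes of $h^+$ and $y^+$ are at most $42tA/0.62$, which is less than $1$ for $m$ large.

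Hence $(h^+,y^+,T^+)$ is admissible, and its parameters satisfy the stated bounds.
\end{proof}

\end{document}
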